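\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,width=16.5cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bC}{\mathbf C}
\newcommand{\oT}{\mathcal T}
\newcommand{\oH}{\mathcal H}
\newcommand{\oF}{\mathcal F}
\newcommand{\oU}{\mathcal U}
\newcommand{\oP}{\mathcal P}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diff}{\,\mathrm d}

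\title{Fourier decay of Furstenberg measures below the first moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\nu$ be the Furstenberg measure of a non-elementary probability measure $\mu$ on $\SL_2(\R)$. We find an absolute constant $\delta>0$ such that a finite moment of order $p>1-\delta$ forces the Fourier coefficients of $\nu$ to decay at a logarithmic rate. The Lyapunov exponent may be infinite. This improves the second moment theorem of Dinh, Kaufmann and Wu. We also show that some moment condition is necessary, and that for general smooth phases the first moment is the exact threshold.
\end{abstract}

\maketitle

\noindent\textbf{Mathematics Subject Classification 2020:} \texttt{60B15, 42A16, 60K15, 11L07}.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Identify $\R\cup\{\infty\}$ with the unit circle $\bC$ through $y\mapsto e^{i\theta(y)}$, where $\theta(y):=2\arctan y$. The \textit{Fourier coefficients} of a probability measure $\nu$ on $\bC$ are the numbers
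$$\widehat\nu(k):=\int e^{ik\theta(y)}\diff\nu(y),\qquad k\in\Z,$$
and $\nu$ is called \textit{Rajchman} when they tend to zero as $|k|\to\infty$.

The group $G:=\SL_2(\R)$ acts on $\bC$ by M\"obius maps. A probability measure $\mu$ on $G$ is \textit{non-elementary} if the semigroup generated by its support is unbounded and leaves no finite subset of $\bC$ invariant. There is then exactly one probability measure with $\nu=\int g_*\nu\diff\mu(g)$, the \textit{Furstenberg measure} of $\mu$. We say that $\mu$ has a \textit{finite moment of order $p$} if $\int\log^p\|g\|\diff\mu(g)<\infty$. This paper asks how heavy the tails of $\mu$ can be if $\nu$ is to be Rajchman. Here is the main result.

\begin{mainthm}\label{A}
There is an absolute constant $\delta>0$ with the following property. Let $\mu$ be a non-elementary probability measure on $G$ with a finite moment of some order $p>1-\delta$. Then, for some constant $C>0$,
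$$|\widehat\nu(k)|\le C(\log|k|)^{-\delta/2}\quad\text{for all}\quad|k|\ge2.$$
In particular, $\nu$ is a Rajchman measure.
\end{mainthm}

Under an exponential moment, Li proved the Rajchman property \cite{Li1} and then polynomial decay \cite{Li2}; see also Bourgain--Dyatlov \cite{BD} for Patterson--Sullivan measures. Dinh--Kaufmann--Wu \cite{DKW} obtained the Rajchman property for $p=2$, and announced the rate $1/\log\log|k|$ for $p>2$. To our knowledge, theirs is the weakest hypothesis in the literature. In Theorem \ref{A}, a power of $\log|k|$ is the right kind of rate, see Remark \ref{rate}.

Since $\nu$ exists without any moment condition, one may hope that it is always Rajchman. This is false.

\begin{mainthm}\label{B}
Let $\omega\ge0$ be a non-decreasing function with $\omega(u)=o(\log u)$ as $u\to\infty$. There is a non-elementary $\mu$ on $\SL_2(\Z)$ with $\int\omega(\log\|g\|)\diff\mu(g)<\infty$ and $\limsup_{k\to\infty}|\widehat\nu(k)|=1$.
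\end{mainthm}

The main theorem of \cite{DKW} is derived from a statement on general $\mathcal C^2$ phases \cite[Theorem 5.1]{DKW}. For that statement we find the optimal moment condition.

\begin{mainthm}\label{C}
{\rm(1)} Let $\mu$ be non-elementary with a finite first moment, and let $c>0$. Then $\int e^{ik\varphi}\psi\diff\nu\to0$ as $|k|\to\infty$, uniformly over real functions on $\bC$ with $\|\varphi\|_{\mathcal C^2}\le c$, $\|\psi\|_{\mathcal C^1}\le c$ and $|\varphi'|\ge1/c$ on $\supp\psi$.

{\rm(2)} Let $\omega\ge0$ be non-decreasing with $\omega(u)=o(u)$. There are a non-elementary $\mu$ with $\int\omega(\log\|g\|)\diff\mu(g)<\infty$ and a smooth real function $\varphi$, without critical point on $\supp\nu$, such that $\limsup_{k\to\infty}|\int e^{ik\varphi}\diff\nu|=1$.
\end{mainthm}

We do not determine the threshold for the Rajchman property itself. The range between Theorems \ref{A} and \ref{B} remains open, and the value $\delta=10^{-1200}$ used below has not been optimized. We expect the truth to lie near Theorem \ref{B}. Heuristically, the case $p<1$ involves sums of about $e^n$ terms with frequency $\exp(n^{1/p})$, and the classical methods for such sums stop at $p=2/3$.

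\medskip

The proof of Theorem \ref{C}(1) follows Li's renewal strategy. Below the first moment the walk may jump over the scale $1/k$, and Theorem \ref{C}(2) shows that one has to use more than the smoothness of the phase. For Theorem \ref{A} we adapt Vinogradov's method, see \cite[Chapter 8]{IK}. If $\widehat\nu(k)$ is large, then many phases $k\,\theta\circ h$ fail to oscillate, and by H\"older's inequality so do their signed sums. There are many distinct such sums, since their derivatives are rational functions which remember their poles. On the other hand, a substitute for the mean value theorem shows that few analytic phases can fail to oscillate. The difficulty in this last estimate is that $\nu$ may have dimension zero.

Two other ideas are borrowed. Cutting the walk into aligned independent blocks is in the spirit of Ha\"issinsky--Mathieu--M\"uller \cite{HMM}, Gou\"ezel \cite{Go} and P\'eneau \cite{Pe}. Using the Berry--Esseen theorem at each scale to bound the entropy of a convolution is due to Hochman \cite{Ho}. Examples of slow decay in a different setting, with finitely many maps, are given by Baker--Banaji \cite{BB}.

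\medskip

Section \ref{s2} reduces the problem to a random system of contractions. Section \ref{s3} shows that this system visits most scales of a suitable window. Section \ref{s4} contains the mean value estimate. Theorems \ref{A} and \ref{C}(1) are proved in Section \ref{s5}, and the counterexamples are built in Section \ref{s6}.

\medskip
\noindent\textbf{Notations:} We fix $K:=10^{400}$ and $\delta:=K^{-3}$. The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $\mu$, and so may the meaning of ``$t$ large''. We write $\D$ for the open unit disc, $\HH$ for the upper half-plane, $d_\HH$ for the hyperbolic distance, and $I:=[-\frac1{100},\frac1{100}]$.

\section{Preliminary results}\label{s2}

Until the end of Section \ref{s5}, $\mu$ is non-elementary and has a finite moment of order $p$, with $1-\delta<p\le1$. Let $(g_n)_{n\in\Z}$ be independent with law $\mu$, and put $g_{m,n}:=g_{m+1}\cdots g_n$. Let $\check\nu$ be the Furstenberg measure of the law of $g_0^{-1}$.

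We use the following classical facts \cite{BL,BQ}. The measures $\nu,\check\nu$ have no atoms. The semigroup generated by $\supp\mu$ contains a hyperbolic element. There are random points $X_n$ of law $\nu$, given by a fixed function of $(g_m)_{m>n}$, such that $X_m=g_{m,n}X_n$.

\subsection{Non-concentration and contraction}

\begin{lemma}\label{nc}
There is $\alpha>0$ such that, uniformly in $z,z'\in\HH$ and $y,y'\in\bC$,
\begin{gather}
\bP\big(d_\HH(g_{0,n}z,z')\le1\big)\lesssim e^{-\alpha n},\label{NC}\\
\bP\big(\dist_\bC(g_{0,n}y,g_{0,n}y')>e^{-\alpha n}\big)\lesssim e^{-\alpha n}.\label{contr}
\end{gather}
\end{lemma}

\begin{proof}
The closed group $H$ generated by $\supp\mu$ is not amenable. Otherwise it would fix a probability measure on $\bC$, which has at most two points in its support since $H$ is unbounded. By \cite{DG,BC}, a probability measure generating a non-amenable locally compact group has spectral radius $<1$ in the regular representation. Hence $\mu$ has spectral radius $<1$ on $L^2(G)$, which is a multiple of $L^2(H)$, and so on $L^2(\HH)$. Pairing the indicator functions of the balls $B(z,1)$ and $B(z',2)$ gives \eqref{NC}.

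Let $a>0$ be small. If $g_{0,n}y$ and $g_{0,n}y'$ are $e^{-an}$ apart, then $g_{0,n}^{-1}(i)$ lies within $an+O(1)$ of the geodesic from $y$ to $y'$. Outside an event of probability $O(ne^{-pan})$, it also lies within $e^{an}$ of $i$. The resulting region is covered by $O(e^{2an})$ unit balls. So \eqref{contr} follows from \eqref{NC} after decreasing $\alpha$.
\end{proof}

Taking $y'=X_n$, we get
\begin{equation}\label{conv}
\bP\big(\dist_\bC(g_{0,n}y,X_0)>e^{-\alpha n}\big)\lesssim e^{-\alpha n}.
\end{equation}
Likewise, $g_{-n,0}^{-1}y$ converges at this speed to a random point $\check X$ of law $\check\nu$. Stronger results, without moments, are in \cite{Go,Pe}.

\subsection{Regeneration}
Let $\mathcal G$ be the semigroup of all $\gamma\in G$ with $\gamma(\D)\subset\frac1{100}\D$.

\begin{proposition}\label{regen}
There are probability measures $\pi$ on $G$ and $\mu_1$ on $\mathcal G$, and a non-atomic $\mu_1$-stationary measure $\nu_1$ on $I$, such that:
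\begin{enumerate}
\item $\nu=\int g_*\nu_1\diff\pi(g)$;
\item $\pi$ and $\mu_1$ give mass $O(u^{-1+\delta})$ to $\{\log\|g\|>u\}$, and $\mu_1$ has a finite first moment if $p=1$;
\item \eqref{NC} holds for the walk driven by $\mu_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may conjugate $\mu$, since this can be absorbed in $\pi$. So assume that the semigroup contains a hyperbolic element $a$ with attracting point $0$ and repelling point $\infty$. Then $0\in\supp\nu$. Call $y$ \textit{regular} for a measure if $[y-r,y+r]$ has mass $O(r)$; Lebesgue almost every point is regular. After a dilation, $\pm1$ are regular for $\check\nu$. Fix $0<b<1/100$ such that $\pm b$ are regular for $\nu$ and are not atoms of the law of any $g_{0,n}(0)$. Let $\nu_1$ be the normalized restriction of $\nu$ to $J:=[-b,b]$.

Almost surely, the points $g_{-n,0}^{-1}(\pm b)$, $n\ge0$, are non-zero and converge to $\check X\ne0$. So there is $\eta>0$ such that, with probability at least $1/2$, none of them lies in $[-\eta,\eta]$. Some power of $a$ maps $[-1,1]$ into $(-\eta,\eta)$, and this is an open condition. Replacing $\mu$ by a convolution power, we may assume that $g_0$ has this property with positive probability. Since $g_{m,n}^{-1}=g_n^{-1}g_{m,n-1}^{-1}$, the event
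$$\oP_n:=\big\{\text{for all }m<n,\text{ the arc }g_{m,n}[-1,1]\text{ contains neither }b\text{ nor }-b\big\}$$
has positive probability. Call $n$ a \textit{cut} if $\oP_n$ holds and $X_n\in J$. These two events are independent. Let $T$ be the first positive cut.

By \eqref{conv}, its analogue for $\check X$, and the regularity of $\pm b$ and $\pm1$, the event that $0$ is a cut agrees with an event depending on $(g_m)_{|m|\le l}$ up to probability $O(e^{-\alpha l})$. Considering times spaced by $2l+1$, with $l\approx\sqrt n$, we get $\bP(T>n)\lesssim e^{-c\sqrt n}$ for some $c>0$. Taking $n\approx\log^3u$ yields
\begin{equation}\label{tailT}
\bP(\log\|g_{0,T}\|>u)\lesssim u^{-p}\log^3u\lesssim u^{-1+\delta}.
\end{equation}

Suppose $n$ is a cut and $m<n$. The arc $g_{m,n}[-1,1]$ contains $X_m$ and avoids $\pm b$. Hence $X_m\in J$ if and only if this arc lies in $J$. Thus the cuts before $n$ can be read from $(g_l)_{l\le n}$. It follows that, with or without conditioning on $0$ being a cut, the sequence $(g_{T+l})_{l\ge1}$ is independent of $(g_1,\dots,g_T)$ and has the law of $(g_l)_{l\ge1}$ conditioned on $X_0\in J$. In particular $X_T$ has law $\nu_1$.

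Let $\pi$ be the law of $g_{0,T}$, and let $\mu_1$ be its law given that $0$ is a cut. In the latter case $g_{0,T}[-1,1]\subset J$, so $g_{0,T}\in\mathcal G$. The identity $X_0=g_{0,T}X_T$ gives (1) and the stationarity of $\nu_1$. Part (2) follows from \eqref{tailT} and from Kac's formula $\E[\mathbf 1_{0\text{ is a cut}}\sum_{l=1}^T\log\|g_l\|]=\E\log\|g_1\|$.

Finally, if $0$ is a cut, then $n>0$ is a cut exactly when $X_n\in J$, $g_{0,n}[-1,1]\subset(-b,b)$ and $g_{m,n}[-1,1]$ avoids $\pm b$ for $0<m<n$. Indeed, the conditions for $m<0$ then follow from $\oP_0$. So the later cuts depend on $(g_l)_{l\ge1}$ only, and the products between successive cuts are independent with law $\mu_1$. Therefore $\mu_1^{*j}\le\nu(J)^{-1}\sum_{n\ge j}\mu^{*n}$, which gives (3).
\end{proof}

\subsection{Words}
From now on, $\gamma_1,\gamma_2,\dots$ are independent with law $\mu_1$, and $w_j:=\gamma_1\cdots\gamma_j$. A \textit{word} $w$ is a finite sequence in $\mathcal G$, of length $|w|$, acting through its product. A \textit{path from $w$} is the random sequence $(ww_j)_{j\ge0}$. The \textit{center} and the \textit{depth} of $w$ are $c_w:=w(0)$ and $d(w):=-\log w'(0)$. We have
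\begin{equation}\label{mob}
w(y)=c_w+\frac{e^{-d(w)}y}{1+q_wy},\qquad\frac1{w^{-1}(1/y)}=-q_w+\frac{e^{-d(w)}y}{1-c_wy},\qquad|q_w|\le1.
\end{equation}
It follows that $\|w\|^2\asymp e^{d(w)}$, that $w(I)$ lies within $e^{-d(w)}/50$ of $c_w$, and that $|d(wv)-d(w)-d(v)|\le0.03$. By the Schwarz lemma, $d(\gamma)\ge\log100$ for $\gamma\in\mathcal G$. So each letter adds at least $4$ to the depth.

Put $\tau(u):=\bP(d(\gamma_1)>u)$ and $\Lambda(u):=\E\min(d(\gamma_1),u)=\int_0^u\tau$. Proposition \ref{regen} and Markov's inequality give, for $u\ge1$,
\begin{equation}\label{tail}
\tau(u)\lesssim u^{-1+\delta},\qquad\Lambda(u)\lesssim u^\delta,\qquad\bP(d(w_j)>u)\lesssim ju^{-1+\delta}.
\end{equation}

\begin{lemma}\label{spread}
Let $u\ge1$, $y\in\R$, $q\in\mathbb C$ and $\zeta\notin\D$. Each of the events
$$\{d(w_j)\le u,\ \dist(y,w_j(I))\le4e^{-u}\},\qquad\{d(w_j)\le u,\ |1/w_j^{-1}(\zeta)-q|\le4e^{-u}\}$$
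has probability $O(ue^{-\alpha j})$.
\end{lemma}

\begin{proof}
On the first event, \eqref{mob} shows that $w_j(i/2)$ lies in a region $\{e^{-u}\lesssim\operatorname{Im}z\lesssim1,\ |z-y|\lesssim\operatorname{Im}z\}$. This region is covered by $O(u)$ hyperbolic unit balls, so Proposition \ref{regen}(3) applies. On the second event, argue in the same way with the point $1/w_j^{-1}(2i)$ of the lower half-plane.
\end{proof}

\section{The Markov operator and its perturbations}\label{s3}

Let $\sigma(w,y):=-\log w'(y)$ for $y\in I$. For $\xi\in\R$, consider the operator
$$\oP_\xi F(y):=\E\,e^{i\xi\sigma(\gamma_1,y)}F(\gamma_1y)$$
on Lipschitz functions on $I$. By the chain rule, $\oP_\xi^j\mathbf 1(0)=\E\,e^{i\xi d(w_j)}$.

\subsection{A resolvent estimate}

\begin{lemma}\label{res}
There is $\xi_1>0$ such that $\|\sum_{j\ge0}\rho^j\oP_\xi^j\mathbf 1\|_\infty\lesssim|\xi|^{-1-\delta}$ for $0<|\xi|\le\xi_1$ and $1/2\le\rho<1$.
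\end{lemma}

\begin{proof}
Assume $\xi>0$ is small. Write $\sigma:=\sigma(\gamma_1,y)\ge4$, where $y$ is independent of $\gamma_1$ with law $\nu_1$, and $\phi:=\E e^{i\xi\sigma}$. We have $\E[\sin\xi\sigma;\,\xi\sigma\le1]\gtrsim\xi$. By Cauchy--Schwarz and \eqref{tail},
$$\E\big[|\sin\xi\sigma|;\,\xi\sigma>1\big]\lesssim\big(\xi^{1-\delta}\operatorname{Re}(1-\phi)\big)^{1/2}.$$
Thus $\xi\lesssim|1-\phi|+(\xi^{1-\delta}|1-\phi|)^{1/2}$, and $|1-\rho\phi|\ge\rho|1-\phi|\gtrsim\xi^{1+\delta}$.

Let $F$ be the sum in the statement, so that $F=\mathbf 1+\rho\oP_\xi F$. By \eqref{mob}, $\operatorname{Lip}(\oP_\xi f)\le3\xi\|f\|_\infty+\operatorname{Lip}(f)/50$ for any $f$. Hence $F$ is Lipschitz and $|F-\bar F|\le\xi\|F\|_\infty\le2\xi|\bar F|$, where $\bar F:=\int F\diff\nu_1$. Integrating the equation for $F$ and using stationarity, we get
$$(1-\rho\phi)\bar F=1+\rho\,\E\big[(e^{i\xi\sigma}-1)(F(\gamma_1y)-\bar F)\big]=1+O(\xi^{2-\delta}|\bar F|).$$
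Since $2-\delta>1+\delta$, the lemma follows.
\end{proof}

\subsection{A window of visited scales}

\begin{proposition}\label{window}
There is a constant $C_0$ such that, for $t$ large, some interval $W\subset[0,2t^{0.95}]$ of length $t^{0.87}$ has the following property. For all $z\in W$ outside a set of Lebesgue measure at most $t^{0.8}$,
$$\bP\big(|d(w_j)-z|\le C_0\text{ for some }j\big)\ge t^{-2\delta}.$$
\end{proposition}

\begin{proof}
Put $X:=t^{0.87}$, $U:=t^{0.95}$, $R:=U^{1-2\delta}$ and $\rho:=1-1/R$. Let $\oU:=\sum_j\rho^j\,\mathrm{law}(d(w_j))$. This measure has mass $R$, and $\oU([0,U])\ge R/2$ by \eqref{tail}. Cover $[0,U]$ by consecutive intervals of length $X$. Each has mass at most $X$. So at least $R/(4X)$ of them have mass at least $RX/(8U)$; call them heavy. With $f(z):=e^{-|z|/X}/(2X)$, we have $\oU*f\ge R/(50U)$ on every heavy interval.

Take an even Schwartz function $\kappa_0\ge0$ of integral $2$ whose Fourier transform is supported in $[-\xi_1,\xi_1]$. Choose $C_0$ so that $\kappa(z):=(1-z^2/C_0^2)\kappa_0(z)$ has integral $1$. Then $\kappa\lesssim\mathbf 1_{[-C_0,C_0]}$. The Fourier transform of $\kappa-f$ is $O(\min(1,X^2\xi^2))$, and is $O(X^{-2}\xi^{-2})$ for $|\xi|>\xi_1$. Lemma \ref{res} and Plancherel's formula give
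$$\|\oU*\kappa-\oU*f\|_{L^2}^2\lesssim X^{1+2\delta}+R^2X^{-4}\lesssim X^{1+2\delta}.$$
So on some heavy interval $W$ the integral of $|\oU*\kappa-\oU*f|^2$ is $O(X^{2+2\delta}/R)$. There, $\oU*\kappa\ge R/(100U)$ outside a set of measure $O(X^{2+2\delta}U^2/R^3)\le t^{0.8}$. At such a point $z$ we have $\oU([z-C_0,z+C_0])\gtrsim t^{-1.9\delta}$. As the depth visits this interval at most $C_0+1$ times, the result follows.
\end{proof}

\section{A mean value estimate}\label{s4}

Let $k$ be a large integer and $t:=\log k$. Let $z_0$ be the midpoint of $W$, and set
$$x_1:=t^{0.85},\qquad N:=\lceil t^{0.04}\rceil,\qquad L:=\lfloor t^{0.95}\rfloor.$$
All words used in this section have length at most $L$. For $h\in G$, let $\theta_h$ be a continuous lift of $\theta\circ h$ on $I$, and put
$$B(h):=\int e^{ik\theta_h}\diff\nu_1,\qquad V_h(w):=\E\Big|\frac{B(hww_{L-|w|})}{B(h)}-1\Big|^2\quad\text{if }B(h)\neq0.$$
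Along a path from $w$, both $B(hww_j)$ and $V_h(ww_j)$ are martingales. Define
$$\oH(w,\eta):=\{h\in G:\ |B(h)|\ge1/t,\ V_h(w)\le\eta\}.$$

\subsection{Tests}
A \textit{test} is a non-negative function of the form $\oT(\Phi)=\int e^{i\langle\zeta,\Phi\rangle}\diff\varpi(\zeta)$, defined on real continuous functions $\Phi$ on $I$. Here $\varpi$ is a positive measure of mass at most $1$ on the finite integer combinations $\zeta$ of Dirac masses in $I$. Tests take values in $[0,1]$. Products of tests are tests, and so are averages of tests against measures of mass at most $1$.

A \textit{phase} is a holomorphic function on $\D$ which is real on $(-1,1)$. For $0\le s\le d(w)-1$, let $A(w,s,x)$ be the set of phases $\Phi$ such that
$$|\Phi'(y)|\le e^{z_0+x}\quad\text{whenever}\quad|y-c_w|\le e^{s-d(w)},$$
and let $A(w):=A(w,0,0)$. In terms of $f(y):=e^{-z_0}\Phi'(c_w+e^{-d(w)}y)$, the condition reads $|f|\le e^x$ for $|y|\le e^s$. We call this the \textit{rescaling at $w$}.

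For a finite Borel measure $\lambda$ on phases and a set $A$ of phases, put
$$\lambda[A]:=\sup\{\lambda(E):\ E\text{ Borel},\ E-E\subset A\}.$$
We say that $\oT$ \textit{reduces $A$ to $A'$ at cost $a$ for $\oH\subset G$} if
\begin{equation}\label{test}
(\oT\lambda)[A]\le e^a\lambda[A']\ \text{ for all }\lambda,\qquad\oT(k\theta_h)\ge\exp(-t^{-0.7}a)\ \text{ for all }h\in\oH.
\end{equation}
The following rules are used without mention.
\begin{itemize}
\item If $\oT$ reduces $A$ to $A'$ and $\oT'$ reduces $A'$ to $A''$, then $\oT\oT'$ reduces $A$ to $A''$, and the costs add.
\item If $\oT$ reduces $A$ to $A'$, then it reduces $A\cap D$ to $A'\cap D$ for any $D$. To see this, restrict $\lambda$ to $E$. One may also shrink $A$ and enlarge $A'$.
\item The first inequality in \eqref{test} is preserved by averaging tests.
\end{itemize}
The tests below are given by explicit formulas, so they depend measurably on the words involved.

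\begin{lemma}\label{triv}
Let $1\le s\le x\le2t$ and $x'\ge0$. The test $1$ reduces $A(w,s,x)\cap A(w,0,x')$ to $A(w)$ at cost at most $C_1(x/s)(x'+\log t)$, where $C_1$ is an absolute constant.
\end{lemma}

\begin{proof}
After rescaling, the Taylor coefficients of an element of this intersection are real and satisfy $|a_j|\le\min(e^{x'},e^{x-js})$. Those with $j\ge r:=\lceil(x+3)/s\rceil$ contribute at most $1/8$ on $\D$. Fix an element of $E$, and partition $E$ according to the first $r$ coefficients of the difference, up to precision $1/(2r)$. This gives at most $(5re^{x'})^r$ pieces, each having its differences in $A(w)$.
\end{proof}

\subsection{Determining the derivative at one point}

\begin{lemma}\label{point}
Let $w$ be a non-empty word and let $v$ be an extension of $w$ with $d(w)+3x_1\le d(v)\le t^{0.86}$. There is a test which reduces $A(w,0,x_1)$ to $\{|\Phi'(c_v)|\le e^{z_0}\}$ at cost $t^{0.841}$ for $\oH(v,1/(100N))$.
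\end{lemma}

\begin{proof}
Run $N$ independent paths from $v$, with limit points $y_1,\dots,y_N$. For $z\ge z_0$, let $v_l(z)$ be the first word of depth at least $z$ on the $l$-th path, and let $\oF_z$ be the $\sigma$-algebra generated by these $N$ words. Given $\oF_z$, the $y_l$ are independent with laws $v_l(z)_*\nu_1$. Put
$$z_1:=z_0+2x_1,\qquad Y:=\sum_lc_{v_l(z_1)},\qquad Y_0:=\sum_lc_{v_l(z_0)}.$$
Then $|Y-Y_0|\le Ne^{-z_0}$. Let $\mathcal D_n$ be the partition of $\R$ into dyadic intervals of length $2^{-n}$, and let $n_1$ satisfy $2^{-n_1}\asymp e^{-z_0-x_1}$.

\smallskip
\noindent\textbf{Claim.} There is an event $\Omega\in\oF_{z_1}$ of probability at least $1/2$ such that
\begin{equation}\label{flat}
\bP(\Omega,\ Y\in\Delta\mid\oF_{z_0})\le\exp(-x_1+t^{0.84+2\delta})\quad\text{for all }\Delta\in\mathcal D_{n_1}.
\end{equation}

Consider the integers $n<n_1$ with $2^{-n}\le e^{-z_0}$. By Proposition \ref{window}, for all but $O(t^{0.8})$ of them there is $z\ge z_0$ with $2^{-n}\asymp N^{1/4}e^{-z}$ such that $d(v_l(z))\le z+2C_0+2$ has probability at least $t^{-2\delta}$. By Chebyshev's inequality, outside an event of probability $t^{-0.03}$ this holds for at least $Nt^{-2\delta}/2$ indices $l$. Given $\oF_z$, the variable $Y$ is then a sum of independent variables, each ranging over an interval of length at most $e^{-z}$. Since $\nu_1$ is not a Dirac mass, its standard deviation satisfies $S\gtrsim N^{1/2}t^{-\delta}e^{-z}$.

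The non-uniform Berry--Esseen inequality \cite{Bi} states that, for independent centered $\xi_l$ with total variance $S^2$, the distribution function of $\sum\xi_l$ differs at $y$ from that of the Gaussian law of the same variance by $O(\sum\E|\xi_l|^3/(S+|y|)^3)$. Here $\sum\E|\xi_l|^3\le e^{-z}S^2$. Writing $\Delta^\pm$ for the two halves of $\Delta$, we obtain
$$\sum_{\Delta\in\mathcal D_n}\big|\bP(Y\in\Delta^+\mid\oF_z)-\bP(Y\in\Delta^-\mid\oF_z)\big|\lesssim2^ne^{-z}+2^{-n}/S\lesssim t^{-0.01+\delta}.$$
The binary entropy of $q$ is at least $(1-|2q-1|)\log2$. So the entropy of $\mathcal D_{n+1}(Y)$ given $\mathcal D_n(Y)$ and $\oF_z$ is at least $\log2-O(t^{-0.01+\delta})$. Conditioning on the smaller $\sigma$-algebra $\oF_{z_0}$ can only increase it.

Let $\iota$ be minus the logarithm of the conditional probability, given $\oF_{z_0}$, of the interval of $\mathcal D_{n_1}$ containing $Y$. Summing over $n$ gives $\E\iota\ge x_1-O(t^{0.84+\delta})$. Given $\oF_{z_0}$, at most $\mathcal N=O(Ne^{x_1})$ intervals are possible, so $\E(\iota-\log\mathcal N)^+\le1$. Hence $\E(x_1-\iota)^+\lesssim t^{0.84+\delta}$, and the event $\Omega:=\{\iota\ge x_1-t^{0.84+2\delta}\}$ proves the claim.

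\smallskip
We now show that the required test is
$$\oT(\Phi):=\Big|\E\Big[\mathbf 1_\Omega\exp\Big(i\sum_l\Phi(y_l)\Big)\Big]\Big|^2.$$
Let $h\in\oH(v,1/(100N))$. The variables $Z_l:=B(hv_l(z_1))/B(h)$ are independent and identically distributed. By optional stopping, $\E|Z_l-1|^2\le1/(100N)$. Their mean $\bar Z$ therefore satisfies $|\bar Z|\ge0.9$, and
$$\E\Big|\prod_l(Z_l/\bar Z)-1\Big|^2=\big(1+\operatorname{Var}(Z_1)/|\bar Z|^2\big)^N-1\le1/16.$$
Consequently $\oT(k\theta_h)=|B(h)|^{2N}|\E[\mathbf 1_\Omega\prod Z_l]|^2\ge(0.9/t)^{2N}/16$. This gives the second inequality in \eqref{test}.

For the first one, let $E-E\subset A(w,0,x_1)$ and fix $\Phi_0\in E$. For $\Phi\in E$, put $\psi:=\Phi-\Phi_0$ and $\xi:=\psi'(c_v)$, so that $|\xi|\le\Xi:=e^{z_0+x_1}$. Cauchy's estimate gives $|\psi'-\xi|\lesssim e^{z_0-2x_1}$ on $v(I)$. Therefore
$$\sum_l\psi(y_l)=\sum_l\psi(c_{v_l(z_0)})+\xi(Y-Y_0)+O(Ne^{-x_1}).$$
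It follows that $\oT(\Phi)\le2\E|F(\xi)|^2+O(N^2e^{-2x_1})$, where
$$F(\xi):=\E\big[\mathbf 1_\Omega\,e^{i\sum\Phi_0(y_l)}e^{i\xi(Y-Y_0)}\mid\oF_{z_0}\big].$$
Let $\beta_0$ be the right side of \eqref{flat}. Majorize $\mathbf 1_{[-2\Xi,2\Xi]}$ by a non-negative function whose Fourier transform is $O(\Xi)$ and is supported in $[-1/\Xi,1/\Xi]$. Expanding the squares gives
$$\int_{-2\Xi}^{2\Xi}|F|^2\lesssim\Xi\beta_0,\qquad\int_{-2\Xi}^{2\Xi}|F'|^2\lesssim N^2e^{-2z_0}\,\Xi\beta_0.$$
Cover $[-\Xi,\Xi]$ by $O(e^{x_1})$ consecutive intervals $J$ of length $e^{z_0}$. On each of them $\sup_J|F|^2\lesssim e^{-z_0}\int_J|F|^2+e^{z_0}\int_J|F'|^2$, and the phases in $E$ with $\xi\in J$ have mass at most $\lambda[A']$, where $A':=\{|\Phi'(c_v)|\le e^{z_0}\}$. Hence $\int_E\oT\diff\lambda\lesssim N^2e^{x_1}\beta_0\,\lambda[A']$, which is enough.
\end{proof}

\subsection{Determining the derivative on a disc}
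We need two facts about paths.

\begin{lemma}\label{sample}
Let $w$ be a word and let at most $t$ points of $w(I)$ be given. With probability $1-o(1)$, every word on a path from $w$ of depth at least $d(w)+t^{0.2}$ has its center at distance at least $e^{-t^{0.1}-d(w)}$ from these points. For each $h$, with probability at least $0.9$, every word $v$ on the path with $|v|\le L$ satisfies $V_h(v)\le10V_h(w)$.
\end{lemma}

\begin{proof}
Apply \eqref{tail} and Lemma \ref{spread} with $j=\lceil t^{0.05}\rceil$ and $u=t^{0.1}$, noting that $w'\ge e^{-d(w)}/2$ on $I$. The second assertion is Doob's inequality.
\end{proof}

For $s\geq 1$, let $T_s$ be the first $j$ with $d(\gamma_1)+\dots+d(\gamma_j)\ge2Ks$. A path is \textit{$s$-fine} if $d(\gamma_j)\le s/K$ for all $j\le T_s$. The scale $s$ is \textit{good} if a path is $s$-fine with probability at least $0.9$.

\begin{lemma}\label{good}
For $t$ large, there are good scales $t^{0.71}\le s_0<\dots<s_\ell\le t^{0.8}/K$ with $s_{j+1}\ge Ks_j$ and $t^{0.04}\le K^\ell\le t^{0.09}$.
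\end{lemma}

\begin{proof}
Wald's identity gives $\E T_s\le4Ks/\Lambda(s/K)$, and shows that a path fails to be $s$-fine with probability at most
$$\tau(s/K)\,\E T_s\le8K^2\,\frac{\Lambda(s/K)-\Lambda(s/2K)}{\Lambda(s/K)}\le8K^2\log\frac{\Lambda(s/K)}{\Lambda(s/2K)}.$$
There are $(0.09+o(1))\log t/\log K$ scales of the form $t^{0.71}K^l$ in the allowed range. The sum of the last logarithm over these scales is at most $\log\Lambda(t)\le\delta\log t+O(1)$. So at most $80\log t/K+O(1)$ of them are not good.
\end{proof}

Put $x_*:=x_1/K^2$. For $x_*\le x\le2t$ and $0\le j\le\ell$, define
$$\Gamma(x,j):=(x/x_*)^{0.01}10^{\ell-j},\qquad\varepsilon(x,j):=(x/x_*)^{0.01}\big(t^{-0.008}+2C_1K^{(j-\ell)/2}\big).$$
Note that $1\le\Gamma(x,j)\le t^{0.002}$ and $\varepsilon(2t,0)\le t^{-0.006}$.

\begin{proposition}\label{disc}
Let $x,j$ be as above and write $\Gamma=\Gamma(x,j)$. Assume that
\begin{equation}\label{adm}
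0<s\le s_j,\qquad x^2/s\le t^{1.4},\qquad s+1\le d(w)\le t^{0.81}-\Gamma t^{0.8}.
\end{equation}
Then some test reduces $A(w,s,x)$ to $A(w)$ at cost $\varepsilon(x,j)\,x^2/s$ for $\oH(w,t^{-0.041}/\Gamma)$.
\end{proposition}

\begin{proof}
Observe that $t^{0.29}\le s\le x$. We argue by downward induction on $j$ and, for fixed $j$, by induction on the integer part of $\log x$. The case $j=\ell$ follows from Lemma \ref{triv}. Assume $j<\ell$, so that $\Gamma\ge10$. Throughout, $f$ is the rescaling at $w$ of a phase.

\smallskip
\noindent\textbf{Case 1: $x\le x_1$.} Let $r:=\lceil2x/s\rceil$. Form $v_1,\dots,v_r$ by adding $\lceil x_1\rceil$ independent random letters to $w$. Call the sample \textit{admissible} if all depths are at most $t^{0.86}$ and the centers are $e^{-t^{0.1}-d(w)}$-separated. Let $\oT$ be the expectation of the product of the $r$ tests of Lemma \ref{point}, taken over admissible samples only.

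Let $h\in\oH(w,t^{-0.041}/\Gamma)$. Choose the words one after another, and use Lemma \ref{sample} and \eqref{tail}. With probability at least $2^{-r}$, the sample is admissible and $h\in\oH(v_l,1/(100N))$ for all $l$. So the second inequality in \eqref{test} holds with $a=rt^{0.841}+rt^{0.7}$.

For an admissible sample, the product reduces $A(w,s,x)$ to its subset where $|f|\le1$ at $r$ points of $[-\frac1{50},\frac1{50}]$ which are $e^{-t^{0.1}}$-separated. On $\D$, the Lagrange polynomial of $f$ at these points is bounded by $r(2e^{t^{0.1}})^r$. Hermite's formula on $|y|=e^s$ bounds the interpolation error by $2\cdot4^re^{x-rs}\le1$. Thus $\oT$ reduces $A(w,s,x)$ to $A(w,s,x)\cap A(w,0,2rt^{0.1})$. After applying Lemma \ref{triv}, the total cost is $O(rt^{0.841}+r^2t^{0.1})\le t^{-0.008}x^2/s$.

\smallskip
\noindent\textbf{Case 2: $x>x_1$.} We first treat one $s_j$-fine path from $w$. Put $b:=s_j/K$ and $n:=K^2/8$. For $0\le l\le n$, let $v_l$ be the first word on the path for which $u_l:=d(v_l)-d(w)$ is at least $s_j+4lb$. Since the path is fine, $u_l\le s_j+4lb+2b$. In particular $Ks_j/2\le u_n\le Ks_j$, and
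\begin{equation}\label{deep}
A(w,s,x)\subset A(v_n,Ks_j/4,x).
\end{equation}
For $l<n$, apply the three circles theorem around $c_{v_{l+1}}$ with the radii $e^{-d(v_{l+1})}$, $e^{b+1-d(v_l)}$ and $e^{-d(w)-1}$. The logarithm of the ratio of the first two is at most $8b$ in absolute value, and that of the extreme ones is at least $s_j+4lb$. This gives
\begin{equation}\label{gap}
A(w,s,x)\cap A(v_{l+1})\subset A(v_l,b,x^{(l)}),\qquad x^{(l)}:=\frac{8x}{K+4l}.
\end{equation}
We have $x_*\le x^{(l)}\le8x/K$ and $\sum_l(x^{(l)})^2/b\le32x^2/s_j$. As $(K/8)^{0.01}>9000$, we get
$$\varepsilon(x^{(l)},j)\le\varepsilon(x,j)/9000,\qquad\varepsilon(x,j+1)\le\sqrt K\,\varepsilon(x,j).$$
Also, $\Gamma(x^{(l)},j)$ and $\Gamma(x,j+1)$ are at most $\Gamma/10$. So \eqref{adm} holds for the right side of \eqref{deep} with index $j+1$, and for the right side of \eqref{gap} with index $j$.

Multiply the tests given by induction for $v_n,v_{n-1},\dots,v_0$. The product reduces $A(w,s,x)$ to $A(w,s,x)\cap A(v_0)$ at cost at most
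\begin{equation}\label{pathcost}
\Big(\frac4{\sqrt K}+\frac{32}{9000}\Big)\varepsilon(x,j)\frac{x^2}{s_j},
\end{equation}
for all $h\in\oH(w,t^{-0.041}/\Gamma)$ such that $V_h(v_l)\le10V_h(w)$ for every $l$.

Now run $m:=\lceil64s_j/s\rceil$ independent paths from $w$. Call the sample admissible if all paths are $s_j$-fine and the centers of their words $v_0$ are $e^{-t^{0.1}-d(w)}$-separated. Let $\oT$ be the expectation, over admissible samples only, of the product of the $m$ tests just built. Since $s_j$ is good, Lemma \ref{sample} shows that, for each $h$, the sample is admissible and satisfies the condition on $V_h$ with probability at least $2^{-m}$. This adds $mt^{0.7}$ to the cost.

For an admissible sample, we are reduced to phases with $|f|\le e^x$ for $|y|\le e^s$ and $|f|\le1$ on $m$ discs of radius $e^{-2s_j}$. Their centers $a_1,\dots,a_m$ lie in $[-\frac1{50},\frac1{50}]$ and are $e^{-t^{0.1}}$-separated. The harmonic function
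$$U(y):=\frac{\sum_l\log|y-a_l|+2s_j+m(t^{0.1}+1)}{m(s-1)}$$
is at least $0$ on the small circles and at least $1$ on $|y|=e^s$. By the maximum principle, $\log|f|\le xU$ in between. On $|y|=1$ we have $U\le(s/32+t^{0.1}+2)/(s-1)\le1/16$. By the three circles theorem, $|f|\le e^{x/8}$ for $|y|\le e^{s/16}$.

So $\oT$ reduces $A(w,s,x)$ to $A(w,s/16,x/8)$. By induction, a last test reduces this set to $A(w)$ at cost at most $\varepsilon(x,j)x^2/(4s)$. Using \eqref{pathcost} and $m\le65s_j/s$, the total cost is at most
$$\Big(\frac{260}{\sqrt K}+\frac{2080}{9000}+\frac14\Big)\varepsilon(x,j)\frac{x^2}s+\frac{65t^{1.5}}s\le\varepsilon(x,j)\frac{x^2}s.\qedhere$$
\end{proof}

Taking $x=2t$ and $j=0$, we obtain the estimate that will be used.

\begin{corollary}\label{mvt}
If $t^{0.7}\le d(w)\le t^{0.71}$, some test reduces $A(w,d(w)-1,2t)$ to $A(w)$ at cost $t^{1.995}/d(w)$ for $\oH(w,t^{-0.045})$.
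\end{corollary}

\section{Decay of Fourier coefficients}\label{s5}

\subsection{The proof of Theorem \ref{A}}
We keep the notation of Section \ref{s4}.

\begin{proposition}\label{key}
For $t$ large, $|B(g)|<t^{-\delta/2}$ for every $g\in G$ with $\log\|g\|\le\sqrt t$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{A}]
We may assume $k>0$. By Propositions \ref{regen} and \ref{key},
$$|\widehat\nu(k)|\le\int|B(g)|\diff\pi(g)\le t^{-\delta/2}+O(t^{-(1-\delta)/2}).\qedhere$$
\end{proof}

\subsection{The proof of Proposition \ref{key}}
Suppose that $|B(g)|\ge\beta:=t^{-\delta/2}$. Put $n:=\lfloor t^{1-2\delta}\rfloor$ and $n':=\lfloor t^{0.69}\rfloor$.

\smallskip
\noindent\textbf{Step 1: many phases do not oscillate.} The martingale $B(gw_j)$ is bounded by $1$ and has orthogonal increments. So there is $j\in[n,2n]$ with $\E|B(gw_{j+L})-B(gw_j)|^2\le L/n$. Let $h:=gw_j$. By \eqref{tail}, a random word of length $\lceil t^{0.7}\rceil$ has depth at most $t^{0.71}$ with probability at least $1/2$. We can therefore fix such a word $w$ with
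$$\E\big[|B(h)|^2V_h(w)\big]\le2L/n,$$
where the integrand is understood with the denominator cleared. Write $d:=d(w)\in[t^{0.7},t^{0.71}]$.

Since $\E|B(h)|\ge\beta$, we have $|B(h)|\ge\beta/2$ with probability at least $\beta/2$. By \eqref{tail}, outside an event of probability $O(t^{-\delta})$, we have $\|h\|\le e^{t/200}$ and the word formed by the last $n'$ letters has depth at most $t^{0.7}$. Markov's inequality then gives an event of probability at least $\beta/4$ on which these properties hold and $V_h(w)\le64L/(n\beta^3)\le t^{-0.045}$. From now on, $h$ is conditioned on this event. In particular $h\in\oH(w,t^{-0.045})$.

For $j'\ge n/2$, the disc $w_{j'}(\D)$ is centered on $\R$ and has radius $O(e^{-4j'})$, whereas $\operatorname{Im}g^{-1}(i)\ge\|g\|^{-2}\ge e^{-2\sqrt t}$. So $(gw_{j'})^{-1}(i)\notin\D$. Put $q(h):=1/h^{-1}(i)$, a point of the lower half-plane with $|q(h)|\le1$. A direct computation gives
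\begin{equation}\label{poisson}
\theta_h'(y)=\frac{2|\operatorname{Im}q|}{(1-qy)(1-\bar qy)},\qquad|\operatorname{Im}q|\ge\|h\|^{-2}\ge e^{-t/100},\qquad q=q(h).
\end{equation}
Thus $\theta_h$ extends to a phase. Lemma \ref{spread}, applied to the last $n'$ letters, and Proposition \ref{regen}(3) give, for some $c>0$ and uniformly in $q$,
\begin{equation}\label{poles}
\bP\big(|q(h)-q|\le4e^{-d}\big)\le e^{-cn'},\qquad\bP\big(d_\HH(\overline{q(h)},\bar q)\le1\big)\le e^{-cn}.
\end{equation}

\smallskip
\noindent\textbf{Step 2: H\"older's inequality.} Let $M:=\lfloor t/(100d)\rfloor$. Take independent copies $h_1,\dots,h_{2M}$ of $h$, put $q_l:=q(h_l)$, and consider the random phase
$$\Phi:=k\sum_{l=1}^{2M}(-1)^l\theta_{h_l}.$$
Let $\oT$ be the test of Corollary \ref{mvt}, with measure $\varpi$ and cost $a:=t^{1.995}/d$. By H\"older's inequality and \eqref{test},
\begin{equation}\label{lower}
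\E\oT(\Phi)=\int\big|\E e^{ik\langle\zeta,\theta_h\rangle}\big|^{2M}\diff\varpi(\zeta)\ge\big(\E\oT(k\theta_h)\big)^{2M}\ge\exp(-2Mt^{0.6}).
\end{equation}

\smallskip
\noindent\textbf{Step 3: the sums are spread out.} Call an index $l$ \textit{isolated} if $|q_l-q_{l'}|>2e^{-d}$ for all $l'\ne l$. Call the tuple \textit{generic} if at least $M$ indices are isolated.

At least half of the non-isolated indices $l$ have an earlier index $l'$ with $|q_l-q_{l'}|\le4e^{-d}$. Indeed, each of the others has a later neighbour within $2e^{-d}$, and these neighbours are distinct. By \eqref{poles}, the tuple is therefore non-generic with probability at most
\begin{equation}\label{nongen}
2^{2M}(2Me^{-cn'})^{M/2}\le e^{-cMn'/4}.
\end{equation}
Let $\lambda$ be the law of $\Phi$ restricted to generic tuples. We claim that
\begin{equation}\label{ent}
\lambda[A(w)]\le e^{-cMn/4}.
\end{equation}

Fix one value $\widetilde\Phi$ of $\Phi$, with parameters $q_{2M+1},\dots,q_{4M}$, and suppose that a generic tuple satisfies $\Phi-\widetilde\Phi\in A(w)$. By \eqref{poisson},
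$$P(y):=(\Phi'-\widetilde\Phi')(y)\prod_{l=1}^{4M}(1-q_ly)(1-\bar q_ly)$$
is a polynomial of degree at most $8M-2$. It is bounded by $e^{z_0}4^{4M}$ on the disc $|y-c_w|\le e^{-d}$. By the maximum principle outside this disc, $|P(y)|\le e^{t/10}|y|^{8M-2}$ for $|y|\ge1$. Evaluating at $y=1/q_l$ gives
$$2k|\operatorname{Im}q_l|\prod_{l'\ne l}|q_l-q_{l'}|\,|q_l-\bar q_{l'}|\le e^{t/10}.$$
Since $|q_l-\bar q_{l'}|\ge|q_l-q_{l'}|$, we deduce that
\begin{equation}\label{prod}
\prod_{l'\le4M,\ l'\ne l}|q_l-q_{l'}|\le e^{-0.4t}.
\end{equation}

The discs of radius $e^{-d}$ around the points $q_l$ with $l\le2M$ isolated are disjoint. So at least $M/2$ of them contain at most four of the points $q_{2M+1},\dots,q_{4M}$. For such an $l$, the factors of \eqref{prod} coming from outside the disc have product at least $e^{-4Md}\ge e^{-0.04t}$. Hence $|q_l-q_{l'}|\le e^{-0.09t}$ for some $l'>2M$, and by \eqref{poisson} these two points are at hyperbolic distance at most $1$. By \eqref{poles}, the probability that this happens for $M/2$ indices is at most $2^{2M}(2Me^{-cn})^{M/2}$. This proves \eqref{ent}.

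\smallskip
\noindent\textbf{Conclusion.} By \eqref{poisson}, $|\Phi'|\le16Mk$ for $|y|\le1/2$. So any two values of $\Phi$ differ by an element of $A(w,d-1,2t)$. Corollary \ref{mvt}, \eqref{nongen} and \eqref{ent} give
$$\E\oT(\Phi)\le e^{-cMn'/4}+e^{a-cMn/4}.$$
Now $Mn\asymp t^{2-2\delta}/d$, so $a=o(Mn)$. Also $t^{0.6}=o(n')$. This contradicts \eqref{lower} for $t$ large. \qed

\subsection{The proof of Theorem \ref{C}(1)}
Here $p=1$, so $\mu_1$ has a finite first moment.

We first check that $\mu_1$ is non-elementary. The elements of $\supp\mu_1$ are hyperbolic, with attracting point in $I$ and repelling point outside $\D$. A finite invariant set would consist of common fixed points. A common attracting point would make $\nu_1$ a Dirac mass. If $y_*$ were a common repelling point, $w_j^{-1}(i)$ would stay at bounded distance from the geodesic joining $0$ to $y_*$. It would then lie in one of $O(j)$ unit balls with probability at least $1/2$, contrary to Proposition \ref{regen}(3).

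We can thus use the renewal theorem of Guivarc'h--Le Page \cite[Theorem B]{GLP}. It holds for strongly irreducible proximal walks with a finite first moment and a positive Lyapunov exponent. In our coordinates, it gives a constant $\chi>0$ such that, for $y\in I$ and $H$ continuous with compact support on $I\times\R$,
\begin{equation}\label{renewal}
\lim_{z\to\infty}\sum_j\E H\big(w_jy,\sigma(w_j,y)-z\big)=\frac1\chi\iint H(y',v)\diff\nu_1(y')\diff v.
\end{equation}

By Proposition \ref{regen}(1) and dominated convergence, it suffices to treat $\nu_1$, with $\varphi,\psi$ satisfying the hypotheses on $I$. Let $k=e^t$ and fix large numbers $s$ and $R$. Let $w$ be the first $w_j$ of depth at least $t-s$. The depth visits each unit interval at most once, so
$$\bP(d(w)>t-s+R)\le\sum_{l\ge0}\tau(R+l-1)=:\eta(R),$$
and $\eta(R)\to0$ as $R\to\infty$.

Put $F(\xi,q):=\int e^{i\xi y/(1+qy)}\diff\nu_1(y)$ and $v_j:=d(w_j)-t+s$. Choose a continuous $\kappa$ with $\mathbf 1_{[0,R]}\le\kappa\le\mathbf 1_{[-1,R+1]}$. Since $\nu_1=\E\,w_*\nu_1$, Taylor's formula and \eqref{mob} give, as $k\to\infty$,
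$$\Big|\int e^{ik\varphi}\psi\diff\nu_1\Big|\le c\,\eta(R)+o(1)+\sum_j\E\Big[|\psi(c_{w_j})|\,\big|F\big(\varphi'(c_{w_j})e^{s-v_j},q_{w_j}\big)\big|\,\kappa(v_j)\Big].$$
On each path at most $R+3$ terms are non-zero. Fix $l$. The terms with $j<l$ tend to zero. For the others, write $w_j=w'u$ with $|u|=l$. By \eqref{mob}, $|q_{w_j}-q_u|\lesssim e^{-4l}$, so replacing $q_{w_j}$ by $q_u$ changes the sum by $O(Re^{s-4l})$. Moreover $c_{w_j}=w'(c_u)$ and $d(w_j)=\sigma(w',c_u)+d(u)$.

We condition on $u$ and apply \eqref{renewal}. The convergence is uniform in $\varphi,\psi$, because the pairs $(\varphi',\psi)$ form a relatively compact set of continuous functions. Letting $k\to\infty$ and then $l\to\infty$, the upper limit of the sum is at most
$$\frac c\chi\ \sup_{|a|\ge1/c,\ |q|\le1}\ \int|F(ae^{s-v},q)|\,\kappa(v)\diff v.$$
Apply Cauchy--Schwarz and expand $|F|^2$ as a double integral in $y,y'$. We have $|\frac y{1+qy}-\frac{y'}{1+qy'}|\ge|y-y'|/2$, and $\nu_1$ has no atoms. So the Riemann--Lebesgue lemma shows that the supremum tends to zero as $s\to\infty$. It remains to let $R\to\infty$. \qed

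\section{Counterexamples}\label{s6}

We take $\mu=\sum_{j\ge0}\epsilon_j\delta_{g_j}$, where now
$$g_0(y):=\frac1{2-y},\qquad g_j(y):=\frac y{1+n_jy}\quad(j\ge1).$$
The positive integers $n_j$ increase, $0<\epsilon_j\le2^{-j-1}$ for $j\ge1$, and $\epsilon_0$ makes the total mass $1$. These maps are parabolic elements of $\SL_2(\Z)$, with fixed points $1$ and $0$ respectively, so $\mu$ is non-elementary. They send $[0,1]$ into itself and are $1$-Lipschitz there. Hence $\nu$ is carried by $[0,1]$. Also $g_j[0,1]\subset[0,1/n_j]$ for $j\ge1$.

Let $E_j$ be the set of images of $0$ under products of fewer than $\lceil j/\epsilon_j\rceil$ of the maps $g_0,\dots,g_{j-1}$. With probability at least $1-e^{-j}$, an index $\ge j$ appears among the first $\lceil j/\epsilon_j\rceil$ steps of the walk. Therefore
\begin{equation}\label{atoms}
\nu\{y:\ \dist(y,E_j)\le1/n_j\}\ge1-e^{-j}.
\end{equation}
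The set $E_j$ consists of at most $e^{C_j/\epsilon_j}$ rational numbers, with denominators at most $e^{C_j/\epsilon_j}$. Here and below, $C_j\ge1$ and $C_j'$ depend only on the choices made before stage $j$. At stage $j$ we choose $\epsilon_j$, then an integer $k_j$, and put $n_j:=n_{j-1}+jk_j$. We start with $n_0=k_0=1$.

\begin{proof}[Proof of Theorem \ref{B}]
By Dirichlet's theorem, there is $1\le k_j\le(j+1)^{\#E_j}$ such that $k_j\theta(y)/2\pi$ is within $1/(j+1)$ of an integer for all $y\in E_j$. By \eqref{atoms}, $\widehat\nu(k_j)\to1$. As $\nu$ has no atoms, $|\widehat\nu(k)|<1$ for $k\ne0$, so $k_j\to\infty$. Finally $\log\|g_j\|\le\exp(C_j'/\epsilon_j)$. Since $\omega(u)=o(\log u)$, taking $\epsilon_j$ small enough ensures that $\epsilon_j\,\omega(\log\|g_j\|)\le2^{-j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(2)]
The points of $E_j$ are $\rho_j$-separated, where $\rho_j:=e^{-2C_j/\epsilon_j}$. Put $k_j:=\lceil\rho_j^{-j-1}\rceil$ and $\varphi_0(y):=y$. Let $\varphi_j$ be a sum of rescaled copies of a fixed bump function, centered on $E_j$, of radius $\rho_j/2$ and height at most $2\pi/k_j$, such that
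$$k_j(\varphi_0+\dots+\varphi_j)\in2\pi\Z\quad\text{on }E_j.$$
Then $\|\varphi_j\|_{\mathcal C^j}\le C_j'\rho_j$ and $\log\|g_j\|\le C_j'/\epsilon_j$. Since $\omega(u)=o(u)$, for $\epsilon_j$ small enough we have
$$k_j>k_{j-1},\qquad\|\varphi_j\|_{\mathcal C^j}\le2^{-j-1}/k_{j-1},\qquad\epsilon_j\,\omega(\log\|g_j\|)\le2^{-j}.$$
The function $\varphi:=\sum_j\varphi_j$ is smooth, with $1/2\le\varphi'\le3/2$, and $k_j\varphi$ is within $2^{-j}$ of $2\pi\Z$ on $E_j$. By \eqref{atoms}, $\int e^{ik_j\varphi}\diff\nu\to1$. Modifying $\varphi$ away from $[0,1]$ makes it a smooth function on $\bC$.
\end{proof}

\begin{remark}\label{rate}\rm
Given $p>0$, take instead $n_j=\lceil\exp(2^j)\rceil$ and $\epsilon_j=j^{-2}2^{-jp}/4$ for $j\ge1$. Then $\mu$ has a finite moment of order $p$, and $\nu([0,1/n_j])\ge\epsilon_j$. The Fej\'er kernel gives $\nu([0,1/n])\lesssim n^{-1}\sum_{|k|\le n}|\widehat\nu(k)|$. So $\widehat\nu(k)$ is not $O((\log|k|)^{-q})$ for any $q>p$.
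\end{remark}

\end{document}
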